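\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\title[The volume of the boundary of an extension domain]{The volume of the boundary of a Sobolev extension domain of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all orders $k,m\ge1$ and exponents $1\le p,q<\infty$ for which every bounded $(W^{k,p},W^{m,q})$-extension domain in $\R^n$ has a boundary of volume zero. For $k=m$ and $mq<n-1$, the largest admissible $p$ is a root of an explicit polynomial of degree $m+1$.
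\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain, let $k,m\ge1$ be integers and let $1\le p,q<\infty$. We call $\Omega$ a $(W^{k,p},W^{m,q})$-extension domain if each $u\in W^{k,p}(\Omega)$ is the restriction of a function in $W^{m,q}(\R^n)$ whose norm is at most a fixed multiple of the norm of $u$. Functions supported in a ball inside $\Omega$ show that this is possible only if
\begin{equation}\label{embed}
k\ge m\qquad\text{and}\qquad k-\frac np\ge m-\frac nq ,
\end{equation}
and under \eqref{embed} every ball is an example. We ask when the extension property forces $|\partial\Omega|=0$.

It does when $k=m$ and $p=q$, because Haj\l asz, Koskela and Tuominen \cite{HKT} proved that in this case
\begin{equation}\label{density}
|B(x,r)\cap\Omega|\ge\delta r^{\tau}\qquad\text{for all }x\in\partial\Omega\text{ and }0<r<1,
\end{equation}
with $\tau=n$. For $q<p$ outward cusps are allowed \cite{MP}, and the question has been studied for $k=m=1$. Koskela, Ukhlov and Zhu \cite{KUZ} showed that $|\partial\Omega|=0$ if $q>n-1$ or $n=2$. They constructed counterexamples for $q<n-1$ and $p>(n-1)q/(n-1-q)$, and asked how small $p$ can be in such examples; see also \cite{RZ}. Koskela and Mishra \cite{KM} then proved that $|\partial\Omega|=0$ for $p<nq/(n-q)$, starting from an estimate \eqref{density} with $\tau>n$. Alvarado and Mishra \cite{AM} recently obtained the corresponding range for Haj\l asz--Sobolev spaces. We know of no earlier work on the question for higher order extensions with a loss of integrability.

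Our main result answers the question for all orders and exponents. If $mq<n-1$, write $q^*=nq/(n-mq)$ and let $p_m(q)$ be the unique solution $p>q^*$ of
\begin{equation}\label{critical}
\Big(\frac p{q^*}-1\Big)\Big(1+\frac nm\,\frac p{q^*}\Big)^m=\frac{mq}{n(n-1-mq)} .
\end{equation}
If $mq\ge n-1$, set $p_m(q)=\infty$.

\begin{theorem}\label{main}
Let $n\ge2$, and let $k,m\ge1$ and $1\le p,q<\infty$ satisfy \eqref{embed}. Then every bounded $(W^{k,p},W^{m,q})$-extension domain $\Omega\subset\R^n$ has $|\partial\Omega|=0$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $k=m$ and $p\le p_m(q)$;
\item[(ii)] $k>m$ and $k-\frac np=m-\frac nq$.
\end{itemize}
In all other cases there is a bounded domain $\Omega$ with $|\partial\Omega|>0$ and a bounded linear extension operator from $W^{k,p}(\Omega)$ to $W^{m,q}(\R^n)$.
\end{theorem}

The main part of the theorem is the case $k=m$. Case (ii) is close to \cite{HKT}, where \eqref{density} is derived from critical embeddings. For $m=1$ and $q<n-1$ we have
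\[
p_1(q)=\frac{q}{2(n-q)}\bigg(n-1+\sqrt{(n+1)^2+\frac{4q}{n-1-q}}\bigg),
\]
which lies strictly between the bounds of \cite{KM} and \cite{KUZ}. The higher order thresholds cannot be read off from this one by the substitution $(p,q)\mapsto(mp,mq)$, as the Sobolev exponents can. For example, when $n=4$, the number $p_2(1)=2.10\ldots$ is the real root of $p^3-3p-3$, whereas $p_1(2)/2=2.18\ldots$. For $k=m\ge n-1$ there is no restriction on the exponents at all.

We also find the exact range in which an estimate of the form \eqref{density} is available.

\begin{theorem}\label{second}
Let $m\ge1$ and $1\le q<p<\infty$. If $p<p_m(q)$, then every bounded $(W^{m,p},W^{m,q})$-extension domain satisfies \eqref{density} with
\[
\tau=n\,\frac{1/q-1/\bar p}{1/p-1/\bar p},
\]
for each finite $\bar p\in(p,p_m(q)]$. If $p\ge p_m(q)$, then some bounded $(W^{m,p},W^{m,q})$-extension domain fails \eqref{density} for all $\tau$ and all $\delta>0$.
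\end{theorem}

For $m=1$ and $\bar p=q^*$ this is the exponent of \cite[Lemma 3.1]{KM}, and a larger $\bar p$ improves it. We do not claim that our $\tau$ is the best possible. At $p=p_m(q)$ the boundary has volume zero although \eqref{density} may fail, so the endpoint cannot be reached through \eqref{density}.

The proof goes as follows. Near a point of density of $\partial\Omega$ we cut $\Omega$ by concentric spheres, so that each piece of width $d$ has volume $d^n$. For radial functions $\Omega$ then behaves like a chain of cubes. A set function from \cite{U,KUZ} and a Hardy inequality turn the extension property into a weighted inequality on an interval. We contradict this inequality by using bump functions whose $l$-th derivative vanishes on all pieces wider than a suitable $\rho_l$. The recursion for these widths produces \eqref{critical}, and a stopping time over the heights of the bumps gives the endpoint. The same widths give the examples. These are made of thin passages with $m$ generations of rooms, where generation $i$ controls $\nabla^iu$. The arrangement of thin sets over a Cantor set follows \cite{KUZ}. That the lower order part of the norm can make extension easier when $p>q^*$ was observed, for $m=1$, in \cite{KMZ}.

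\section{Preliminaries}

We write $\B=B(0,1)$. For a ball or an interval $J$, the concentric dilate by a factor $c$ is $cJ$. The Hardy--Littlewood maximal operator is $M$. The Sobolev norm contains the derivatives of all orders:
\[
\|u\|_{W^{k,p}(U)}=\Big(\sum_{i=0}^k\int_U|\nabla^iu|^p\,dx\Big)^{1/p}.
\]
We use the following classical results.

\noindent\textbf{Lipschitz domains} (\cite[Chapter VI]{St}, \cite[Section 1.1]{Ma}). A bounded Lipschitz domain $U$ has a linear extension operator, the Stein operator, which is bounded from $W^{k,p}(U)$ to $W^{k,p}(\R^n)$ for all $k$ and $p$. We may assume that all extensions are supported in a fixed ball. There is a linear map $\pi$ into the polynomials of degree less than $k$ such that
\begin{equation}\label{poincare}
\|u-\pi u\|_{W^{k,p}(U)}\le C\|\nabla^ku\|_{L^p(U)} .
\end{equation}
Moreover,
\begin{equation}\label{equiv}
\|u\|_{W^{k,p}(U)}\le C\big(\|u\|_{L^1(U)}+\|\nabla^ku\|_{L^p(U)}\big).
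\end{equation}

\noindent\textbf{Trace inequality} (\cite{MZ}, \cite[Section 1.4]{Ma}). If a Borel measure $\nu$ satisfies $\nu(B(z,\rho))\le A\rho^{n-1}$ for all balls, then
\begin{equation}\label{trace}
\int|\varphi|\,d\nu\le C(n)A\int|\nabla\varphi|\,dx
\end{equation}
for all compactly supported Lipschitz functions $\varphi$.

\noindent\textbf{Maximal function estimates.} If $g\in L^1(\R^n)$, $0<\gamma<1$ and $B$ is a ball, then
\begin{equation}\label{maximal}
\int_B(Mg)^\gamma\,dx\le C|B|^{1-\gamma}\|g\|_{L^1}^\gamma
\qquad\text{and}\qquad
M\big((Mg)^\gamma\big)\le C(Mg)^\gamma\quad\text{a.e.},
\end{equation}
with $C=C(n,\gamma)$. These are the inequalities of Kolmogorov and of Coifman and Rochberg \cite{CR}.

Next we localize the extension property. The definition and the lemma below adapt the set function of \cite{U,KUZ} to arbitrary order.

\begin{definition}
Let $\Omega$ be a $(W^{k,p},W^{m,q})$-extension domain. Thus there is a map $E$, not necessarily linear, with $Eu|_\Omega=u$ and $\|Eu\|_{W^{m,q}(\R^n)}\le C_E\|u\|_{W^{k,p}(\Omega)}$. For a ball $B$ and $u\in C_c^\infty(B)$, put
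\[
\Gamma_B(u)=\inf\big\{\|\nabla^mv\|_{L^q(B)}: v\in W^{m,q}(B),\ v=u\text{ a.e. in }B\cap\Omega\big\}.
\]
We denote by $\NN(B)$ the least constant such that $\Gamma_B(u)\le \NN(B)\|u\|_{W^{k,p}(\Omega)}$ for all $u\in C_c^\infty(B)$. Clearly $\NN(B)\le C_E$.
\end{definition}

\begin{lemma}\label{setfunction}
If $q<p$, then for almost every $x\in\R^n$ there is $C_x<\infty$ such that $\NN(B(x,r))\le C_xr^{n/q-n/p}$ for $0<r<1$.
\end{lemma}

\begin{proof}
Let $1/\kappa=1/q-1/p$. Take finitely many disjoint balls $B_i$ with $\NN(B_i)>0$, and numbers $0<c_i<\NN(B_i)$. Choose $u_i\in C_c^\infty(B_i)$ with $\|u_i\|_{W^{k,p}(\Omega)}=1$ and $\Gamma_{B_i}(u_i)>c_i$, and let $u=\sum c_i^{\kappa/p}u_i$. Since $q(1+\kappa/p)=\kappa$,
\[
\sum c_i^\kappa\le\sum\int_{B_i}|\nabla^mEu|^q\,dx\le C_E^q\Big(\sum c_i^\kappa\Big)^{q/p}.
\]
Hence $\sum\NN(B_i)^\kappa\le C_E^\kappa$ for every disjoint family of balls. By the $5r$-covering theorem, the set of $x$ such that $\NN(B(x,r))^\kappa>\Lambda r^n$ for some $r<1$ has outer measure at most $C/\Lambda$. Let $\Lambda\to\infty$.
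\end{proof}

Finally we introduce the scales used in both directions of Theorem \ref{main}. Fix $k\ge1$, $q\ge1$ and $0<s<n-1$, and put $\beta=n-s>1$. Let $P=P(k,s,q)$ be the unique solution $P>nq/\beta$ of
\[
\frac{\beta P-nq}{s}\Big(1+\frac{\beta P}s\Big)^k=\frac q{\beta-1}.
\]
Then $P>q$, and
\begin{equation}\label{Pfacts}
P(m,mq,q)=p_m(q)\ \text{ if }mq<n-1,\qquad \lim_{s\to n-1}P(k,s,q)=\infty .
\end{equation}
For $0\le i\le k$ and a height $h>1$, define
\[
\alpha_i=\frac{\beta P-nq}{s}\Big(1+\frac{\beta P}s\Big)^i,\qquad
\sigma_i=h^{-\alpha_i},\qquad
\rho_i=(h^{-q}\sigma_i)^{1/\beta},
\]
\[
a_i=\rho_i^n/\sigma_i=h^{-q}\rho_i^s .
\]
In the examples, the rooms of generation $i$ have size $\rho_i$, spacing $\sigma_i$ and volume $a_i$ per unit length. We have $0<\alpha_0<\dots<\alpha_k=q/(\beta-1)$. We always assume that $h\ge h_*$, where $h_*>1$ is so large that $\sigma_{i+1}\le\sigma_i/8$ for $i<k$.

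\begin{lemma}\label{scales}
We have $\rho_i\le\sigma_i<1$, $\rho_k=\sigma_k$ and $\rho_k^{\beta-1}=h^{-q}$. Moreover, $a_0=h^{-P}$, and $a_{i+1}=\sigma_i^Pa_i$ for $i<k$.
\end{lemma}

\begin{proof}
The inequality $\rho_i\le\sigma_i$ says that $(\beta-1)\alpha_i\le q$, and equality holds for $i=k$. Next, $q+s(q+\alpha_0)/\beta=P$, which gives $a_0=h^{-P}$. Finally, $a_{i+1}/a_i=(\sigma_{i+1}/\sigma_i)^{s/\beta}=\sigma_i^P$.
\end{proof}

\section{Auxiliary Lemmas}

The first four lemmas lead to a lower bound for the volume, and the last two provide the examples. We start with a Hardy inequality of Fefferman--Phong type. Its proof uses the maximal function method of Chiarenza and Frasca \cite{CF} and Hedberg's splitting of the Riesz potential \cite{He}.

\begin{lemma}\label{hardy}
Let $q\ge1$, $0<s<n-1$ and $s\le mq$. Suppose that $W\ge0$ is bounded and measurable, vanishes outside $\B$, and satisfies $\int_{B(z,\rho)}W^{n-1}\,dx\le A\rho$ for all balls. Then
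\[
\int_\B|v|^qW^s\,dx\le C(n,m,q,s,A)\,\|v\|_{W^{m,q}(\B)}^q\qquad\text{for all }v\in W^{m,q}(\B).
\]
\end{lemma}

\begin{proof}
Put $g=W^{n-1}+\one_{2\B}$ and $w=(Mg)^{1/(n-1)}$. Then $w$ is positive and bounded, $w\ge W$ a.e., and $w\ge1$ in $2\B$. Also $\int_Bg\le C\rho$ for every ball $B=B(z,\rho)$. On $B$ we therefore have $Mg\le M(g\one_{2B})+C\rho^{1-n}$, and the first inequality in \eqref{maximal} gives
\begin{equation}\label{morrey}
\int_{B(z,\rho)}w^b\,dx\le C\rho^{n-b},\qquad 0\le b<n-1 .
\end{equation}

We claim that, for these $b$ and every Lipschitz function $\varphi$ supported in $2\B$,
\begin{equation}\label{L1hardy}
\int|\varphi|w^b\,dx\le C\int|\nabla\varphi|w^{(b-1)_+}\,dx .
\end{equation}
For $b\le1$ this is \eqref{trace} for the measure $w^b\one_{2\B}\,dx$, which is admissible by \eqref{morrey}. Let $b>1$. Splitting the next integral at $|y-z|=\rho$ and using \eqref{morrey} on the outer dyadic annuli, we get
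\[
\int\frac{w(y)^b}{|y-z|^{n-1}}\,dy\le C\rho M(w^b)(z)+C\rho^{1-b}.
\]
For $\rho=1/w(z)$ the right side is at most $Cw(z)^{b-1}$ for almost every $z$, by \eqref{maximal}. Now \eqref{L1hardy} follows from $|\varphi(y)|\le C\int|\nabla\varphi(z)||y-z|^{1-n}\,dz$ and Fubini's theorem.

Apply \eqref{L1hardy} to $|\varphi|^q$. Since $(b-1)_+\le(1-\frac1q)b+\frac1q(b-q)_+$ and $w\ge1$ in $2\B$, H\"older's inequality yields
\[
\int|\varphi|^qw^b\,dx\le C\int|\nabla\varphi|^qw^{(b-q)_+}\,dx .
\]
For $v\in C_c^\infty(2\B)$ we use this with $\varphi=|\nabla^iv|$ and $b=(s-iq)_+$, for $i=0,\dots,m-1$. As $s\le mq$, we obtain $\int|v|^qw^s\le C\int|\nabla^mv|^q$. The general case follows by extension, mollification and Fatou's lemma.
\end{proof}

In the next two lemmas $k,s,q$ are fixed, and we use the notation of Lemma \ref{scales}.

\begin{definition}
A \emph{cell system} consists of an interval $I_0$ of length at most one, a partition of $I_0$ into finitely many intervals $\Delta$ of positive length, called cells, and a Borel measure $\mu$ on $I_0$ with $\mu(\Delta)=|\Delta|^n$ for each cell. We put
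\[
R(t)=|\Delta|\ \text{ for }t\in\Delta,\qquad d\nu=R^{-s}\,d\mu,\qquad d\omega=R^{\beta-1}\,dt .
\]
Then $\nu(\Delta)=\omega(\Delta)=|\Delta|^\beta$, so $\nu$ and $\omega$ agree on unions of cells. An open interval $J\subset I_0$ is \emph{$(h,L)$-light} if $\omega(J)\le Lh^{-q}|J|$.
\end{definition}

\begin{lemma}\label{bump}
Let $L\ge1$ and $0\le i\le k$, and let $J$ be an $(h,L)$-light interval with $|J|\ge\sigma_i$. Then
\begin{equation}\label{smallcells}
R\le C(h^{-q}|J|)^{1/\beta}\qquad\text{on }\tfrac12J .
\end{equation}
Moreover, there is $\psi\in C_c^\infty(\frac12J)$ with $0\le\psi\le1$, $\psi=1$ on $\frac14J$, and
\begin{equation}\label{bumpbound}
|\psi^{(l-i)}|\le\frac{C}{|J|\,\sigma_{i+1}\cdots\sigma_{l-1}}\,\one_{\{R\le C\rho_l\}}\qquad\text{for }i<l\le k .
\end{equation}
Here an empty product equals one, and $C=C(n,k,s,q,L)$.
\end{lemma}

\begin{proof}
If a cell $\Delta$ meets $\frac12J$, then
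\[
|\Delta|^{\beta-1}\min\{|\Delta|,|J|/4\}\le\omega(J)\le Lh^{-q}|J| .
\]
So either $|\Delta|^\beta\le Lh^{-q}|J|$, or $|\Delta|^{\beta-1}\le4Lh^{-q}=4L\rho_k^{\beta-1}$. Since $\rho_k^\beta=h^{-q}\sigma_k\le h^{-q}|J|$, both cases give \eqref{smallcells}.

We construct $\psi$ by downward induction on $i$, for all $L$ at once. For $i=k$ the condition \eqref{bumpbound} is empty. Let $i<k$, and let $J_-$ and $J_+$ be the left and right components of $\frac12J\setminus\frac14J$. They have length $|J|/8\ge\sigma_{i+1}$. Divide them into intervals $J'$ with $\sigma_{i+1}\le|J'|\le2\sigma_{i+1}$. Those $J'$ that are not $(h,16L)$-light have total length at most $|J|/16$. For each of the others, the case $i+1$ provides a function $\psi_{J'}$. Let $g_\pm$ be the sum of these functions over $J'\subset J_\pm$. Then $\int g_\pm\ge|J|/64$. Define
\[
\psi(t)=\int_{-\infty}^t\Big(\frac{g_-}{\int g_-}-\frac{g_+}{\int g_+}\Big).
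\]
Then $\psi\in C_c^\infty(\frac12J)$, $0\le\psi\le1$, and $\psi=1$ on $\frac14J$. We have $|\psi'|\le64/|J|$, and $R\le C\rho_{i+1}$ on the support of $\psi'$ by \eqref{smallcells} for the intervals $J'$. This is \eqref{bumpbound} for $l=i+1$. For $l>i+1$ it follows from the bound for $\psi_{J'}^{(l-i-1)}$, because the $J'$ are disjoint and $|J'|\ge\sigma_{i+1}$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{test}
Given $K\ge1$ and $0<\lambda\le1$, the following holds for all sufficiently small $\varepsilon>0$, depending only on $K,\lambda,n,k,s,q$. For every cell system with $\mu(I_0)\le\varepsilon$ and every open interval $I\subset I_0$ of length $\lambda$, there is $f\in C_c^\infty(I)$ such that
\begin{equation}\label{bracket}
\|f\|_{L^q(\nu)}>K[f],\qquad\text{where}\quad [f]=\varepsilon\|f\|_{L^P(\mu)}+\sum_{l=1}^k\|f^{(l)}\|_{L^P(\mu)} .
\end{equation}
\end{lemma}

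\begin{proof}
In this proof the constants $C$ depend only on $\lambda,n,k,s,q$. Let $S\ge1$ be a large number, to be fixed at the end.

\emph{Step 1: one bump.} Let $J$ be $(h,1)$-light with $|J|=S\sigma_0$, and let $\psi$ be given by Lemma \ref{bump} with $i=0$. Since $\beta>1$ and $\rho_0\le\sigma_0$, for large $S$ we have
\begin{equation}\label{sixteenth}
R\le CS^{1/\beta}\rho_0\le|J|/16\qquad\text{on }\tfrac12J .
\end{equation}
By Lemma \ref{scales},
\[
\frac h{\sigma_0\cdots\sigma_{l-1}}=a_l^{-1/P}=(h^q\rho_l^{-s})^{1/P},\qquad 0\le l\le k .
\]
Thus \eqref{sixteenth}, the inequality $s<\beta P$ and \eqref{bumpbound} give
\begin{equation}\label{pointwise}
h\psi\le CS(h^qR^{-s})^{1/P},\qquad h|\psi^{(l)}|\le CS^{-1}(h^qR^{-s})^{1/P}\quad(1\le l\le k).
\end{equation}

\emph{Step 2: a stopping time.} Choose $h_0\ge h_*$ with $Sh_0^{-\alpha_0}\le\lambda/2$, and assume that
\[
\varepsilon\le S^{-2}\qquad\text{and}\qquad\varepsilon^{(\beta-1)/n}\le h_0^{-q}.
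\]
Since $R^n\le\mu(I_0)\le\varepsilon$, we then have $R^{\beta-1}\le h_0^{-q}$ on $I_0$. Put $h_j=8^{j/\alpha_0}h_0$. For $t\in\frac12I$, let $J_j(t)\subset I$ be the open interval with center $t$ and length $Sh_j^{-\alpha_0}$. Thus $J_{j+1}(t)=\frac18J_j(t)$. Define
\[
G_j=\{t\in\tfrac12I: J_i(t)\text{ is $(h_i,1)$-light for all }0\le i\le j\}.
\]
Then $G_0=\frac12I$. Since $\min R>0$, the set $G_j$ is empty for large $j$. Let $U_j$ be the union of the cells that meet $J_{j+1}(t)$ for some $t\in G_j$, let $U_{-1}=I_0$, and put
\[
X=\sum_{j\ge0}h_j^q\,\omega(U_j)=\sum_{j\ge0}h_j^q\,\nu(U_j)<\infty .
\]
If $t\in G_j\setminus G_{j+1}$, then $J_{j+1}(t)\subset U_j$ and $|J_{j+1}(t)|<h_{j+1}^q\omega(J_{j+1}(t))$. The doubles of a maximal disjoint family of these intervals cover $G_j\setminus G_{j+1}$. Hence $|G_j\setminus G_{j+1}|\le2h_{j+1}^q\omega(U_j)$. Summing over $j$ gives
\begin{equation}\label{Xlower}
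\lambda/2\le CX .
\end{equation}

\emph{Step 3: the test function.} By \eqref{sixteenth}, every cell in $U_j$ is contained in $\frac14J_j(t)$ for some $t\in G_j$. Select a minimal finite cover of $U_j$ by such intervals. No point lies in three of them. As they have equal lengths, the corresponding intervals $\frac12J_j(t)$ have overlap at most six. Let $f_j$ be $h_j$ times the sum of the bumps of Step 1 for the selected $J_j(t)$, and let $f=\sum_{j\ge0}f_j\in C_c^\infty(I)$.

We have $f_j\ge0$, and $f_j\ge h_j$ on $U_j$. Therefore
\begin{equation}\label{flower}
\int f^q\,d\nu\ge\sum_j\int f_j^q\,d\nu\ge X .
\end{equation}
On the other hand, $f_j$ is supported in $U_{j-1}$; for $j\ge1$ this follows from $G_j\subset G_{j-1}$. Since the $h_j$ grow geometrically and $h_0^q\nu(I_0)\le1$,
\[
\int\Big(\sum_{j\ge0}(h_j^qR^{-s})^{1/P}\one_{U_{j-1}}\Big)^P d\mu
\le C\sum_{j\ge0}h_j^q\,\nu(U_{j-1})\le C(1+X).
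\]
Combining this with \eqref{pointwise}, and then using \eqref{Xlower}, $P>q$ and \eqref{flower}, we obtain
\[
[f]\le C(\varepsilon S+S^{-1})(1+X)^{1/P}\le CS^{-1}X^{1/q}\le CS^{-1}\|f\|_{L^q(\nu)} .
\]
Since $X>0$, any sufficiently large $S$ gives \eqref{bracket}.
\end{proof}

We now return to extension domains.

\begin{lemma}\label{lower}
Let $0<s<n-1$, $s\le mq$ and $1\le p\le P=P(k,s,q)$. For every $A\ge1$ there is $\varepsilon>0$ with the following property. Let $\Omega$ be a $(W^{k,p},W^{m,q})$-extension domain, let $x\in\partial\Omega$ and $0<r<\varepsilon$, and assume that $\Omega\not\subset B(x,r)$. If $\theta=r^{-n}|B(x,r)\cap\Omega|$ satisfies
\begin{equation}\label{hyp}
\theta^{\frac1p-\frac1P}\,\NN(B(x,r))\le A\,r^{k-m+\frac nq-\frac np},
\end{equation}
then $\theta>\varepsilon$.
\end{lemma}

\begin{proof}
The constants $C$ depend only on $n,k,m,p,q,s$. Let $d$ be the dimension of the space of polynomials on $\R^n$ of degree less than $m$, and let $\lambda=1/(4d+4)$. Let $K$ be large, and take $\varepsilon<8^{-n}$ as in Lemma \ref{test}. We assume that $\theta\le\varepsilon$ and show that $K<CA$, which is a contradiction for a suitable $K$.

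Put $D=\{y\in\B:x+ry\in\Omega\}$, so that $|D|=\theta$. Let $\mu$ be the image of Lebesgue measure on $D$ under $y\mapsto|y|$. Its density $\mathcal H^{n-1}(D\cap\partial B(0,t))$ is lower semicontinuous, since $D$ is open. It is positive for $0<t<1$, since $\Omega$ is connected. Hence it has a lower bound $c_0>0$ on $[\frac12,\frac78]$.

For $t\in[\frac12,\frac34]$, the continuous function $\rho\mapsto\mu([t,t+\rho))-\rho^n$ is positive for small $\rho>0$ and negative at $\rho=\frac18$. So it has a zero in $(0,\frac18)$, and this zero is at least $c_0^{1/(n-1)}$. Starting at $t=\frac12$ and repeating this finitely many times, we obtain a cell system for $\mu$ on an interval $I_0$ with $[\frac12,\frac34)\subset I_0\subset[\frac12,\frac78)$.

Let $W(y)=1/R(|y|)$ if $y\in D$ and $|y|\in I_0$, and let $W=0$ elsewhere. Consider the integral of $W^{n-1}$ over a ball $B(z,\rho)$. The cells longer than $\rho$ contribute at most $\rho^{1-n}|B(z,\rho)|$ in total. Any other cell $\Delta$ contributes at most $|\Delta|^{1-n}\mu(\Delta)=|\Delta|$, and it contributes only if $\Delta\subset[|z|-2\rho,|z|+2\rho]$. So the integral is at most $C(n)\rho$. By Lemma \ref{hardy},
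\begin{equation}\label{radialhardy}
\|f\|_{L^q(\nu)}\le C\|v\|_{W^{m,q}(\B)}\qquad\text{whenever }v(y)=f(|y|)\text{ a.e. in }D .
\end{equation}

Choose $d+1$ disjoint open intervals of length $\lambda$ in $(\frac12,\frac34)$. Lemma \ref{test} gives functions $f_1,\dots,f_{d+1}$, one supported in each, which we normalize so that $[f_i]=1$ and $\|f_i\|_{L^q(\nu)}>K$. Define $u_i\in C_c^\infty(B(x,r))$ by $u_i(x+ry)=f_i(|y|)$. The derivatives of $f_i(|y|)$ of orders $1,\dots,k$ are bounded by $C\sum_{l=1}^k|f_i^{(l)}(|y|)|$. By H\"older's inequality and $r^k\le\varepsilon$,
\[
\|u_i\|_{W^{k,p}(\Omega)}\le Cr^{\frac np-k}\Big(r^k\|f_i\|_{L^p(\mu)}+\sum_{l=1}^k\|f_i^{(l)}\|_{L^p(\mu)}\Big)\le Cr^{\frac np-k}\theta^{\frac1p-\frac1P}.
\]
So \eqref{hyp} gives $\Gamma_{B(x,r)}(u_i)\le CAr^{n/q-m}$. After rescaling, we find $v_i\in W^{m,q}(\B)$ with $v_i(y)=f_i(|y|)$ a.e. in $D$ and $\|\nabla^mv_i\|_{L^q(\B)}\le CA$. By \eqref{poincare}, there are polynomials $\pi_i$ of degree less than $m$ with $\|v_i-\pi_i\|_{W^{m,q}(\B)}\le CA$.

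These $d+1$ polynomials are linearly dependent, say $\sum c_i\pi_i=0$ with $\max|c_i|=1$. Thus $\|\sum c_iv_i\|_{W^{m,q}(\B)}\le CA$. The $f_i$ have disjoint supports, and so \eqref{radialhardy} yields
\[
K<\Big\|\sum c_if_i\Big\|_{L^q(\nu)}\le CA .\qedhere
\]
\end{proof}

We turn to the examples. For the rest of this section, $k=m$, $s=mq<n-1$ and $P=p_m(q)$, and the constants depend only on $n,m,p,q$. Let $\lambda\in\{1,\frac12,\frac14,\dots\}$, and let $h$ be so large that $\sigma_0<\lambda$. Define
\[
w(t)=\max\Big\{\rho_m,\ \max_{0\le i<m}\big(\rho_i-\dist(t,\sigma_i\mathbb Z)\big)\Big\}.
\]
This function is $1$-Lipschitz, and $\rho_m\le w\le\rho_0<\lambda$. If $J$ is an interval with $|J|\ge\sigma_0$, then at most $4|J|/\sigma_i$ points of $\sigma_i\mathbb Z$ lie within distance $\rho_i$ of $J$. Hence
\begin{equation}\label{wlight}
\int_Jw^{\beta-1}\,dt\le\rho_m^{\beta-1}|J|+\sum_{i<m}\frac{8|J|}{\sigma_i}\rho_i^\beta\le Ch^{-q}|J| .
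\end{equation}

Let $\Delta_1,\dots,\Delta_N$, from left to right, be the maximal closed dyadic intervals $\Delta\subset[0,\lambda]$ with $|\Delta|\le\min_\Delta w$. They tile $[0,\lambda]$. Write $d_l=|\Delta_l|$. Maximality and the Lipschitz bound give
\begin{equation}\label{whitney}
d_l\le w<4d_l\qquad\text{on }\Delta_l .
\end{equation}
In particular $d_{l+1}/d_l\in\{\frac12,1,2\}$. Consider the cubes
\[
Q_l=[-d_l/2,d_l/2]^{n-1}\times\Delta_l\quad(1\le l\le N),\qquad Q_0=[-4d_1,4d_1]^{n-1}\times[-8d_1,0],
\]
and put
\[
T=\inter(Q_1\cup\dots\cup Q_N),\qquad T^+(h,\lambda)=\inter(Q_0\cup Q_1\cup\dots\cup Q_N).
\]
The interior of a union of two or three consecutive cubes is a Lipschitz domain. Up to translation and dilation, only finitely many such domains occur.

\begin{lemma}\label{chain}
Let $P\le p<\infty$ and $\eta=\lambda^{\frac1q-\frac1p}h^{\frac Pp-1}$. Then every $u\in W^{m,p}(T)$ satisfies
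\[
\sum_{l=1}^N\sum_{i=0}^md_l^{(i-m)q}\int_{Q_l}|\nabla^iu|^q\,dx\le C\eta^q\|u\|_{W^{m,p}(T)}^q .
\]
\end{lemma}

\begin{proof}
Assume that $\|u\|_{W^{m,p}(T)}=1$. Let $F_i$ be the step function on $[0,\lambda]$ whose value $F_{i,l}$ on $\inter\Delta_l$ is the mean of $|\nabla^iu|$ over $Q_l$. Then
\begin{equation}\label{jensen}
\sum_ld_l^nF_{i,l}^p\le1 .
\end{equation}
For $i<m$, the Poincar\'e inequality for $|\nabla^iu|$ on $\inter(Q_l\cup Q_{l+1})$ gives
\begin{equation}\label{jump}
|F_{i,l+1}-F_{i,l}|\le C\int_{\Delta_l\cup\Delta_{l+1}}F_{i+1}\,dt .
\end{equation}
We prove by downward induction that
\begin{equation}\label{induction}
a_i\int_0^\lambda F_i^p\,dt\le C,\qquad 0\le i\le m .
\end{equation}
For $i=m$ this follows from \eqref{jensen}, since $a_m=\rho_m^{n-1}\le Cd_l^{n-1}$.

Let $i<m$. Call $\Delta_l$ large if $d_l\ge\rho_i/4$. By \eqref{whitney}, every $\Delta_l$ that meets $\sigma_i\mathbb Z$ is large; in particular $\Delta_1$ is large. Divide $[0,\lambda]$ into blocks $Z$, each consisting of one large interval $\Delta_l$ and the following intervals that precede the next large one. We claim that
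\begin{equation}\label{block}
a_i\max\{\sigma_i,|Z|\}\,\|F_i\|_{L^\infty(Z)}^p\le Cd_l^nF_{i,l}^p+Ca_{i+1}\int_ZF_{i+1}^p\,dt .
\end{equation}
If $Z=\Delta_l$, this holds because $a_i\sigma_i=\rho_i^n\le Cd_l^n$ and $a_i\le\rho_i^{n-1}\le Cd_l^{n-1}$. Otherwise $d_l\le2d_{l+1}<\rho_i\le\sigma_i$, and $Z\setminus\Delta_l$ does not meet $\sigma_i\mathbb Z$. Thus $|Z|\le2\sigma_i$, and \eqref{jump} and H\"older's inequality give
\[
\|F_i\|_{L^\infty(Z)}^p\le CF_{i,l}^p+C\sigma_i^{p-1}\int_ZF_{i+1}^p\,dt .
\]
Now \eqref{block} follows, since $a_i\sigma_i^p\le a_i\sigma_i^P=a_{i+1}$. By \eqref{jensen} and the induction hypothesis, the sum of the right sides of \eqref{block} over all blocks is at most $C$. This proves \eqref{induction}.

For $i=0$ all blocks have length at most $2\sigma_0$, because $d_l\le\rho_0\le\sigma_0$. By \eqref{wlight}, \eqref{block} and $a_0=h^{-P}$,
\[
\int_0^\lambda F_0^pw^{\beta-1}\,dt\le Ch^{-q}\sum_Z\sigma_0\|F_0\|_{L^\infty(Z)}^p\le Ch^{P-q}.
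\]
H\"older's inequality and \eqref{wlight} then give
\[
\sum_ld_l^\beta F_{0,l}^q\le\int_0^\lambda F_0^qw^{\beta-1}\,dt\le C(h^{-q}\lambda)^{1-\frac qp}h^{(P-q)\frac qp}=C\eta^q .
\]
Also $|T|\le\rho_0^s\int_0^\lambda w^{\beta-1}\,dt\le C\lambda h^{-P}$. As $P>q$, we get $\int_T|\nabla^mu|^q\le|T|^{1-q/p}\le C\eta^q$. Finally, \eqref{equiv} and scaling yield
\[
\sum_{i=0}^md_l^{(i-m)q}\int_{Q_l}|\nabla^iu|^q\,dx\le Cd_l^\beta F_{0,l}^q+C\int_{Q_l}|\nabla^mu|^q\,dx ,
\]
and we sum over $l$.
\end{proof}

\begin{lemma}\label{comb}
Let $Y_j\subset(-1,2)^{n-1}$, $j\ge1$, be disjoint open cubes with centers $y_j$. Let $\lambda_j$ and $h_j$ be as above, with $h_j$ so large that $y_j+[-4\rho_0,4\rho_0]^{n-1}\subset Y_j$ for $\rho_0=\rho_0(h_j)$. Put
\[
\Omega_0=(-1,2)^{n-1}\times(-8,0),\qquad \Omega=\Omega_0\cup\bigcup_j\big((y_j,0)+T^+(h_j,\lambda_j)\big).
\]
If $P\le p<\infty$ and $\sum_j\lambda_j^{1/q-1/p}h_j^{P/p-1}<\infty$, then the bounded domain $\Omega$ has a bounded linear extension operator from $W^{m,p}(\Omega)$ to $W^{m,q}(\R^n)$.
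\end{lemma}

\begin{proof}
First consider a single chain and a function $g\in W^{m,p}(T^+(h,\lambda))$ that vanishes in $Q_0$. Choose smooth functions $\chi_1,\dots,\chi_N$ with sum one on $[0,\lambda]$, such that $\chi_l$ is supported within distance $d_l/4$ of $\Delta_l$ and $|\chi_l^{(i)}|\le Cd_l^{-i}$ for $i\le m$. Fix $\zeta\in C_c^\infty((-2,2)^{n-1})$ with $\zeta=1$ on $[-1,1]^{n-1}$, and put $\varphi_l(y,t)=\zeta(y/d_l)\chi_l(t)$. Let
\[
D_l=\inter(Q_{l-1}\cup Q_l\cup Q_{l+1}),\qquad Q_{N+1}=\emptyset .
\]
Since neighboring intervals have ratio at most two, $\sum\varphi_l=1$ in $T$, the function $\varphi_l$ vanishes in $T\setminus D_l$, and the supports have overlap at most three.

Let $g_l$ be the extension of $g|_{D_l}$ obtained by dilating $D_l$ by $1/d_l$, applying the Stein operator and dilating back. Put $Lg=\sum_l\varphi_lg_l$. Then $Lg=g$ in $T$. Only the support of $\varphi_1$ meets $\{t<0\}$, and it does so inside $Q_0$, where $g_1=0$. Thus $Lg$ vanishes outside $[-2\rho_0,2\rho_0]^{n-1}\times[0,\infty)$. The Leibniz rule and Lemma \ref{chain} give
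\[
\|Lg\|_{W^{m,q}(\R^n)}^q\le C\sum_{l=1}^N\sum_{i=0}^md_l^{(i-m)q}\int_{D_l}|\nabla^ig|^q\,dx\le C\eta^q\|g\|_{W^{m,p}(T)}^q .
\]

Let $L_j$ be this operator for the $j$-th translated chain. Given $u\in W^{m,p}(\Omega)$, let $u_0$ be the Stein extension of $u|_{\Omega_0}$, and define
\[
Eu=u_0+\sum_jL_j(u-u_0).
\]
The series converges in $W^{m,q}(\R^n)$ by assumption, and $E$ is linear and bounded. The $j$-th term vanishes outside $Y_j\times[0,\infty)$, so $Eu=u$ a.e. in $\Omega$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Sufficiency of} (i) \emph{and} (ii). Let $\Omega$ be a $(W^{k,p},W^{m,q})$-extension domain; boundedness is not needed here. We claim that there is $s$ as in Lemma \ref{lower}, and that for almost every $x\in\partial\Omega$
\begin{equation}\label{goodpoint}
\NN(B(x,r))\le C_x\,r^{k-m+\frac nq-\frac np},\qquad 0<r<1 .
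\end{equation}
If $k-\frac np=m-\frac nq$, then $p\le q$, so we may take $s=\frac12$, and \eqref{goodpoint} holds with $C_x=C_E$. Otherwise $k=m$ and $q<p\le p_m(q)$, and \eqref{goodpoint} is Lemma \ref{setfunction}. By \eqref{Pfacts}, we may then take $s=mq$ if $mq<n-1$, and $s$ close to $n-1$ if $mq\ge n-1$.

Since $\theta\le|\B|$, the estimate \eqref{goodpoint} implies \eqref{hyp} with a constant $A$ independent of $r$. By Lemma \ref{lower},
\[
\liminf_{r\to0}\frac{|B(x,r)\cap\Omega|}{r^n}>0\qquad\text{for almost every }x\in\partial\Omega .
\]
By the Lebesgue density theorem, this limit is zero at almost every point outside $\Omega$. Hence $|\partial\Omega|=0$.

\emph{An example for $k=m$ and $p>p_m(q)$.} Here $mq<n-1$. Let $\mathcal C\subset[0,1]^{n-1}$ be compact, nowhere dense and of positive $(n-1)$-dimensional measure. Let $Y_j$ be the interiors of the Whitney cubes of $(-1,2)^{n-1}\setminus\mathcal C$. Apply Lemma \ref{comb} with $\lambda_j=1$ and sufficiently large $h_j\ge2^j$. The series there converges for every $p>p_m(q)$. The resulting domain contains the segments $\{y_j\}\times(0,1)$, and every point of $\mathcal C$ is a limit of centers $y_j$. Therefore $\mathcal C\times(0,1)\subset\partial\Omega$, and $|\partial\Omega|>0$.

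\emph{An example for $k>m$ and $k-\frac np>m-\frac nq$.} We use the complement of a Cantor set of positive volume, a familiar example for $W^{1,\infty}$ (see for instance \cite{GRT}). Our extensions will be supported in a fixed ball, so the case $q<p$ follows from the case $q=p$. We thus assume that $q\ge p$, and put $\gamma=k-m-\frac np+\frac nq>0$.

For $j\ge1$, the shell $A_j=(-1,1)^n\setminus[-1+2^{-j},1-2^{-j}]^n$ is a Lipschitz domain. Extending $u-\pi u$ by the Stein operator and adding $\pi u$, we obtain from \eqref{poincare} a linear extension operator $\Lambda_j$ from $A_j$ to $(-1,1)^n$ with
\begin{equation}\label{shell}
\|\nabla^k\Lambda_ju\|_{L^p((-1,1)^n)}\le C_j\|\nabla^ku\|_{L^p(A_j)} .
\end{equation}
This inequality is invariant under translations and dilations.

Let $\mathcal C_0=[0,1]^n$. Given $\mathcal C_{j-1}$, divide each of its cubes into equal subcubes of side
\[
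r_j\le(2+C_j+C_{j+1})^{-j}.
\]
Let $\mathcal Q_j$ be the family of the interiors of these subcubes, and let $\mathcal C_j$ be the union of the closures of the concentric cubes $(1-2^{-j})Q$, $Q\in\mathcal Q_j$. The set $\mathcal C=\bigcap\mathcal C_j$ has empty interior and volume $\prod_j(1-2^{-j})^n>0$. Put $U=(-1,2)^n$ and $\Omega=U\setminus\mathcal C$. Then $\Omega$ is the increasing union of the domains $U\setminus\mathcal C_j$, and $\mathcal C\subset\partial\Omega$.

Given $u\in W^{k,p}(\Omega)$, define $v_j\in W^{k,p}(U)$ by keeping $u$ in $U\setminus\mathcal C_j$ and applying the rescaled operator $\Lambda_j$ in each $Q\in\mathcal Q_j$. The function $g_j=v_{j+1}-v_j$ vanishes outside $\mathcal C_j$, so its restriction to each $Q\in\mathcal Q_j$ has compact support. The Sobolev inequality and scaling give
\[
\|g_j\|_{W^{m,q}(Q)}\le Cr_j^\gamma\|\nabla^kg_j\|_{L^p(Q)} .
\]
Summing over $Q$ and using $q\ge p$ and \eqref{shell}, we get
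\[
\|g_j\|_{W^{m,q}(\R^n)}\le C(2+C_j+C_{j+1})^{1-j\gamma}\|\nabla^ku\|_{L^p(\Omega)} ,
\]
which is summable in $j$. Also $\|v_1\|_{W^{k,p}(U)}\le C\|u\|_{W^{k,p}(\Omega)}$. Let $\tilde v_1$ be the Stein extension of $v_1$ from $U$. Then $Eu=\tilde v_1+\sum_jg_j$ defines a bounded linear operator into $W^{m,q}(\R^n)$. In $U\setminus\mathcal C_i$ we have $g_j=0$ for $j\ge i$, and so $Eu=v_i=u$ there. Thus $Eu=u$ in $\Omega$.

Under \eqref{embed}, the two examples cover all cases other than (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $p<\bar p\le p_m(q)$ with $\bar p<\infty$. By \eqref{Pfacts}, there is $0<s<n-1$ with $s\le mq$ and $P=P(m,s,q)\ge\bar p$. Apply Lemma \ref{lower} with $k=m$ and $A=1+C_E$. Since $\NN\le C_E$, for all $x\in\partial\Omega$ and all $r<\min\{\varepsilon,\frac13\operatorname{diam}\Omega\}$ we have
\[
\theta>\varepsilon\qquad\text{or}\qquad\theta^{\frac1p-\frac1P}>r^{\frac nq-\frac np}.
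\]
This gives \eqref{density} for these $r$ with the exponent $n+n(\frac1q-\frac1p)/(\frac1p-\frac1P)\le\tau$. The remaining $r<1$ are covered by decreasing $\delta$.

Now let $p\ge p_m(q)$. In Lemma \ref{comb}, take $\lambda_j=2^{-j}$, and let $Y_j$ have center $y_j=(2^{-j},0,\dots,0)$ and side $2^{-j-2}$. The series there converges for every admissible choice of the $h_j$. The point $x_j=(y_j,\lambda_j)$ lies on $\partial\Omega$, and $B(x_j,2^{-j-3})$ meets $\Omega$ only in the $j$-th chain. Hence
\[
|B(x_j,2^{-j-3})\cap\Omega|\le\rho_0(h_j)^{n-1}.
\]
If $h_j$ is so large that the right side is at most $2^{-j^2}$, then \eqref{density} fails for all $\tau$ and all $\delta>0$.
\end{proof}

\begin{thebibliography}{KMZ24}

\bibitem[AM26]{AM}
R.~Alvarado and R.~Mishra.
\newblock On the measure of the boundary of a Haj\l asz--Sobolev $(M^{1,p},M^{1,q})$-extension domain.
\newblock arXiv:2608.28807, 2026.

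\bibitem[CF90]{CF}
F.~Chiarenza and M.~Frasca.
\newblock A remark on a paper by C.~Fefferman.
\newblock {\em Proc. Amer. Math. Soc.}, 108:407--409, 1990.

\bibitem[CR80]{CR}
R.~R. Coifman and R.~Rochberg.
\newblock Another characterization of BMO.
\newblock {\em Proc. Amer. Math. Soc.}, 79:249--254, 1980.

\bibitem[GRT21]{GRT}
M.~Garc\'ia-Bravo, T.~Rajala, and J.~Takanen.
\newblock Two-sided boundary points of Sobolev-extension domains on Euclidean spaces.
\newblock arXiv:2111.01079, 2021.

\bibitem[Hed72]{He}
L.~I. Hedberg.
\newblock On certain convolution inequalities.
\newblock {\em Proc. Amer. Math. Soc.}, 36:505--510, 1972.

\bibitem[HKT08]{HKT}
P.~Haj{\l}asz, P.~Koskela, and H.~Tuominen.
\newblock Sobolev embeddings, extensions and measure density condition.
\newblock {\em J. Funct. Anal.}, 254(5):1217--1234, 2008.

\bibitem[KM24]{KM}
P.~Koskela and R.~Mishra.
\newblock The volume of the boundary of a Sobolev $(p,q)$-extension domain II.
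\newblock arXiv:2409.01170, 2024.

\bibitem[KMZ24]{KMZ}
P.~Koskela, R.~Mishra, and Z.~Zhu.
\newblock Sobolev versus homogeneous Sobolev extension.
\newblock arXiv:2411.11470, 2024.

\bibitem[KUZ22]{KUZ}
P.~Koskela, A.~Ukhlov, and Z.~Zhu.
\newblock The volume of the boundary of a Sobolev $(p,q)$-extension domain.
\newblock {\em J. Funct. Anal.}, 283(12):Paper No. 109703, 2022.

\bibitem[Maz11]{Ma}
V.~Maz'ya.
\newblock {\em Sobolev spaces with applications to elliptic partial differential equations}.
\newblock Springer, Heidelberg, second edition, 2011.

\bibitem[MP86]{MP}
V.~G. Maz'ya and S.~V. Poborchi.
\newblock Extension of functions in S.~L. Sobolev classes to the exterior of a domain with the vertex of a peak on the boundary. I.
\newblock {\em Czechoslovak Math. J.}, 36(111):634--661, 1986.

\bibitem[MZ77]{MZ}
N.~G. Meyers and W.~P. Ziemer.
\newblock Integral inequalities of Poincar\'e and Wirtinger type for BV functions.
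\newblock {\em Amer. J. Math.}, 99:1345--1360, 1977.

\bibitem[RZ24]{RZ}
T.~Rajala and Z.~Zhu.
\newblock Zero volume boundary for extension domains from Sobolev to $BV$.
\newblock {\em Rev. Mat. Complut.}, 2024. doi:10.1007/s13163-024-00485-6.

\bibitem[Ste70]{St}
E.~M. Stein.
\newblock {\em Singular integrals and differentiability properties of functions}.
\newblock Princeton University Press, Princeton, 1970.

\bibitem[Ukh20]{U}
A.~Ukhlov.
\newblock Extension operators on Sobolev spaces with decreasing integrability.
\newblock {\em Trans. A. Razmadze Math. Inst.}, 174(3):381--388, 2020.

\end{thebibliography}

\end{document}
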